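# When is a multistable process a semimartingale?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Guével, Lévy Véhel and Liu proved that the field-based multistable Lévy motion is a semimartingale when its index function $\alpha$ is $C^1$. We determine exactly which functions $\alpha$ have this property. The answer does not depend on the filtration: $\alpha$ must be right-continuous, have finite variation away from the origin, and pass an explicit integral test at the origin. We also give a necessary and sufficient condition for multistable processes with general bounded kernels. Both results follow from a deterministic characterisation of the symmetric Poisson series that are semimartingales.

## 1. Introduction

Fix $0<c<d<2$ and a function $\alpha:[0,1]\to[c,d]$. Put $h=1/\alpha$, $H=[1/d,1/c]$, and
$$q(a,y)=\kappa(a)y^{-a},\qquad \kappa(a)=C_{1/a}^{\,a},\qquad C_u=\tfrac2\pi\Gamma(u)\sin\tfrac{\pi u}2 .$$
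The function $\kappa$ is smooth and positive on $H$. Let $(x_i,y_i)$ be a Poisson process on $(0,1]\times(0,\infty)$ with Lebesgue intensity, marked with independent symmetric signs $\varepsilon_i$. The multistable process with kernel $f$ [1, 2] is
$$X^f(t)=\sum_i\varepsilon_i\,q(h(t),y_i)f(t,x_i),\qquad 0\le t\le1 .$$
The field-based and the independent-increments multistable Lévy motions are
$$L_F(t)=\sum_{x_i\le t}\varepsilon_i\,q(h(t),y_i),\qquad L_I(t)=\sum_{x_i\le t}\varepsilon_i\,q(h(x_i),y_i).$$

Let $\mathbb F=(\mathcal F_t)$ be generated by the signed points with $x_i\le t$. All filtrations are augmented to satisfy the usual conditions, and "is a semimartingale" means "has a modification that is a semimartingale". We write $\operatorname{Var}_T$ for total variation on an interval $T$.

### 1.1 Previous results

Le Guével, Lévy Véhel and Liu [1, Corollary 7 and Theorem 8] showed that, for $\alpha\in C^1$, the process $L_F$ is a semimartingale and $L_F-L_I$ is absolutely continuous. Later papers [3, 4] quote this result. I know of no weaker sufficient condition on $\alpha$ in the literature, and of no necessary one.

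Theorem 6 of [1] asserts more generally that a càdlàg adapted $X^f$ is a semimartingale if $\alpha\in C^1$, $f$ is bounded, and $\int(\operatorname{Var}f(\cdot,x))^p\,dx<\infty$ for some $p\in(d,2)$. Example 8 below shows that this assertion needs correction.

The strongest general result is due to Basse-O'Connor and Rosiński [5, Theorem 3.1]. It reduces the semimartingale property of an infinitely divisible process, in the filtration of its driving noise, to the finite variation of an associated random process. They give explicit conditions for mixed moving averages with stationary increments ([6] and [5, §4], extending [7]). Their necessary and sufficient conditions agree under an additional tail assumption on the Lévy measures. These explicit results do not cover $L_F$, whose increments are not stationary. The related property of absolute continuity of paths was characterised by Braverman and Samorodnitsky [8].

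### 1.2 New results

Let $Z(t,a)=\sum_{x_i\le t}\varepsilon_iq(a,y_i)$, in the regular version given by Lemma 7.

**Theorem 1.** *For an arbitrary function $\alpha:[0,1]\to[c,d]$, the following are equivalent.*

*(a) $L_F$ is a semimartingale in some filtration.*

*(b) $L_F$ is an $\mathbb F$-semimartingale.*

*(c) On every interval $[\delta,1]$ with $\delta>0$, the function $\alpha$ is right-continuous and has finite variation, and*
$$J(\alpha):=\int_1^\infty\!\!\int_0^{1/y}\Big(1\wedge\operatorname{Var}_{[x,1/y]}\,y^{-1/\alpha(\cdot)}\Big)\,dx\,dy<\infty .$$

*In this case, almost surely, for all $t$,*
$$L_F(t)=L_I(t)+\int_{(0,t]}D_s\,dh(s),\qquad D_s=\int_0^1\partial_aZ\big(s-,\,h(s-)+\theta\,\Delta h(s)\big)\,d\theta, \tag{1.1}$$
*and the Stieltjes integral converges absolutely.*

For $\alpha\in C^1$, formula (1.1) is the decomposition of [1]. To evaluate the test, put
$$T_n=[2^{-n-1},2^{-n}],\qquad a_n=\operatorname{Var}_{T_n}2^{-nh(\cdot)} .$$

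**Corollary 2.** *Let $\alpha$ be right-continuous and of finite variation on every $[\delta,1]$, $\delta>0$.*

1. *If $\alpha$ has finite variation on $[0,1]$, then $L_F$ is a semimartingale.*
2. *The condition $\sum a_n<\infty$ is always necessary. It is sufficient if $\liminf_{t\downarrow0}\alpha(t)>1$. For continuous $\alpha$ it reads $\int_0^1t^{1/\alpha(t)}\log(1/t)\,|d\alpha|(t)<\infty$.*
3. *Suppose $\alpha(t)=\alpha_0+O(1/\log(1/t))$ as $t\downarrow0$. Then $a_n\asymp n2^{-n/\alpha_0}\operatorname{Var}_{T_n}\alpha$, and $L_F$ is a semimartingale if and only if*
$$\begin{cases}\sum a_n<\infty&\text{when }\alpha_0>1,\\ \sum a_n\log(e+1/a_n)<\infty&\text{when }\alpha_0=1,\\ \sum a_n^{\alpha_0}<\infty&\text{when }\alpha_0<1.\end{cases}$$

For instance, take $\alpha(t)=\alpha_0+\eta\,t^p\sin(t^{-r})$ with $p,r>0$ and $\eta>0$ small. Then $L_F$ is a semimartingale exactly when $r<p+1/\alpha_0$, although $\alpha$ has infinite variation as soon as $r\ge p$. In the other direction, a nowhere differentiable $\alpha$ never gives a semimartingale, even if it is Hölder continuous of every order below 1.

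The next theorem replaces [1, Theorem 6] by an exact criterion. When $f(\cdot,x)$ has finite variation, let $\mu_x$ be its Stieltjes measure restricted to $(x,1]$, and set
$$\rho(x)=\inf\Big\{y>0:\int y^{-h(s)}|\mu_x|(ds)\le1\Big\}.$$
Let $\mathcal B$ be the set of measurable $b:(0,1]^2\to[0,\infty)$ with $\int_0^1b(s,x)\,dx\le1$ for every $s$.

**Theorem 3.** *Let $\alpha$ be right-continuous and of finite variation. Let $f$ be bounded, measurable, càdlàg in $t$, and zero for $t<x$. Then $X^f$ is an $\mathbb F$-semimartingale if and only if $f(\cdot,x)$ has finite variation for a.e. $x$ and*
$$\int_0^1\rho(x)\,dx<\infty,\qquad \Sigma:=\sup_{b\in\mathcal B}\int_0^1\!dx\int|\mu_x|(ds)\int_{\rho(x)}^{\rho(x)+b(s,x)}\!y^{-h(s)}\,dy<\infty. \tag{1.2}$$
*Moreover:*

1. *If $d<1$, then (1.2) reduces to $\int\rho<\infty$. In particular, $\int\|\mu_x\|^d\,dx<\infty$ suffices.*
2. *If $c>1$, then (1.2) holds if and only if there are a finite measure $\lambda$ and a measurable $g$ such that $\mu_x(ds)=g(s,x)\lambda(ds)$ for a.e. $x$ and*
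$$\int\|g(s,\cdot)\|_{L^{\alpha(s)}(0,1)}\,\lambda(ds)<\infty. \tag{1.3}$$
*The value of this integral does not depend on the choice of $(g,\lambda)$.*
3. *Suppose that $\alpha$ is continuous, each $f(\cdot,x)$ is continuous and of finite variation on $[x,1]$, and $\int\|\mu_x\|^d\,dx<\infty$. Then $X^f$ is a semimartingale in some filtration if and only if it is one in $\mathbb F$.*

Both theorems rest on a general criterion. Let $(U,\nu)$ be a countably generated $\sigma$-finite measure space and let $\tau:U\to[0,1]$ be measurable. Let $(u_i)$ be a Poisson process with intensity $\nu$, marked with independent symmetric signs $\varepsilon_i$. Now $\mathcal F_t$ is generated by the signed points with $\tau(u_i)\le t$. The multistable setting is the case $u=(x,y)$, $\tau(u)=x$. Put
$$\mathcal L=\Big\{g:\int1\wedge g^2\,d\nu<\infty\Big\},\qquad I(g)=\sum_i\varepsilon_ig(u_i)\quad(g\in\mathcal L).$$

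A *kernel* is a measurable real function $\psi(t,u)$ on $[0,1]\times U$ that is càdlàg in $t$. We identify kernels that agree outside a $\nu$-null set of $u$, and write $V_\psi(u)=\operatorname{Var}_{[0,1]}\psi(\cdot,u)$. A kernel vanishing at $t=0$ is called

- of *type I* if $V_\psi<\infty$ a.e. and $\int1\wedge V_\psi\,d\nu<\infty$;
- of *type II* if $t\mapsto\psi(t,\cdot)$ has finite variation as a map into $L^2(\nu)$;
- *admissible* if it is the sum of a kernel of type I and a kernel of type II.

**Theorem 4.** *Let $\phi$ be a kernel with $\phi(t,\cdot)\in\mathcal L$ for all $t$ and $\phi(t,u)=0$ for $t<\tau(u)$. Set*
$$X_t=I(\phi(t,\cdot)),\quad j(u)=\phi(\tau(u),u),\quad \psi(t,u)=\phi(t,u)-j(u)1_{\tau(u)\le t},\quad V=V_\psi .$$
*The following are equivalent.*

*(i) $X$ is an $\mathbb F$-semimartingale.*

*(ii) $j\in\mathcal L$ and $\psi$ is admissible.*

*(iii) $j\in\mathcal L$, $V<\infty$ a.e., $\nu(V>1)<\infty$, and $t\mapsto\psi(t,\cdot)1_{V\le1}$ has finite variation in $L^1(\nu)+L^2(\nu)$.*

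*In this case $X=M+A$, where $M_t=I(j1_{\tau\le t})$ is a semimartingale with independent increments and $A_t=I(\psi(t,\cdot))$ has finite variation.*

The decomposition $X=M+A$ is that of [5], which also allows asymmetric and Gaussian noise. What is new in Theorem 4 is the pair of deterministic criteria (ii) and (iii). They require no stationarity, absolute continuity or tail condition. Section 6 uses them to remove the tail assumption of [5, 6] for symmetric pure-jump noise.

The splitting into two types is in the spirit of the decomposition theorems of Talagrand and of Bednorz and Martynek [10]. The sign argument in Section 3 is a simple form of decoupling [11].

## 2. Preliminaries

Constants $C$ may change from line to line. The map $I$ is linear, is an isometry on $L^2(\nu)$, and satisfies
$$\mathbb Ee^{i\theta I(g)}=\exp\Big(-\int(1-\cos\theta g)\,d\nu\Big).$$
If $0\le g<\infty$ and $\int1\wedge g\,d\nu<\infty$, then $\sum g(u_i)<\infty$ a.s.

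We use three standard facts about semimartingales [12].

- The elementary predictable integrals with integrands bounded by 1 form a family bounded in probability.
- A semimartingale remains one in every smaller filtration to which it is adapted (Stricker's theorem).
- A continuous semimartingale whose dyadic sums of squared increments tend to 0 in probability has finite variation.

**Lemma 5.** *(a) Every right-continuous $G:[0,1]\to L^2(\nu)$ of finite variation with $G(0)=0$ is represented by a kernel $\int_{(0,t]}k(s,u)\lambda(ds)$, where $\lambda$ is a finite measure on $(0,1]$, $k$ is measurable, and $\|k(s,\cdot)\|_2\le1$. Consequently, a kernel $\psi$ vanishing at $0$ is admissible if and only if, for a.e. $u$,*
$$\psi(ds,u)=\psi_1(ds,u)+k(s,u)\lambda(ds) \tag{2.1}$$
*with $\psi_1$ of type I and $k,\lambda$ as above.*

*(b) Admissible kernels form a vector space. It is stable under multiplication of $\psi(ds,u)$ by a bounded Borel function of $s$.*

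*(c) If (2.1) holds, then $V_\psi<\infty$ a.e., $\nu(V_\psi>1)<\infty$, and $\int_{V_\psi\le1}V_{\psi_1}\,d\nu<\infty$.*

*Proof.* (a) Let $\lambda$ be the variation measure of $G$. Hilbert spaces have the Radon–Nikodym property [13], so $dG$ has a Bochner density with respect to $\lambda$, of norm at most 1. Choose a jointly measurable representative $k$. By Minkowski's inequality,
$$K(u):=\int|k(s,u)|\,\lambda(ds)$$
belongs to $L^2(\nu)$. So the pointwise integral defines a kernel representing $G$. Conversely, every kernel of this form is of type II.

A type II kernel is right-continuous in $L^2$, because its right limits exist in $L^2$ and must agree with the pointwise ones. Two kernels that agree a.e. at each rational time agree at all times for a.e. $u$. This gives (2.1).

(b) This is immediate from the definition and (2.1).

(c) The first two claims follow from $V_\psi\le V_{\psi_1}+K$. Since also $V_{\psi_1}\le V_\psi+K$ and $\nu(V_{\psi_1}>1)<\infty$,
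$$\int_{V_\psi\le1}V_{\psi_1}\,d\nu\le\int1\wedge V_{\psi_1}\,d\nu+\int_{V_{\psi_1}>1}(1+K)\,d\nu<\infty.\qquad\blacksquare$$

The following estimates are classical; a sharp form of (d) is in [9]. We include proofs because the constants must not depend on $n$.

**Lemma 6.** *Let $g_1,\dots,g_n\in\mathcal L$, $v=\sum|g_k|$, $S=\sum|I(g_k)|$ and $r>0$.*

*(a) $1-e^{-\nu(v>r)}\le2\mathbb P(S>r)$. Also $\mathbb P(\sum|I(g_k1_B)|>r)\le2\mathbb P(S>r)$ for every measurable $B$.*

*(b) If $v\le r$ and $\mathbb P(S>r)\le1/4$, then $\mathbb ES\le4r$.*

*(c) If a family of variables $I(g)$ is bounded in probability, then the integrals $\int1\wedge g^2\,d\nu$ are bounded.*

*(d) $\|g\|_{L^1+L^2}\le C\,\mathbb E|I(g)|$ for $g\in\mathcal L$, with $C$ universal.*

*Proof.* (a) Given $(u_i)$, the vector $(I(g_k))_k$ is a sum of independent symmetric vectors in $\ell^1_n$. By Lévy's inequalities [11], the probability that some term has norm above $r$ is at most twice the probability that the sum does. The same holds for a given subsum. Take expectations.

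(b) Let $(Y_\theta)$ be the symmetric Lévy process in $\ell_n^1$ with $Y_1$ distributed as $(I(g_k))_k$. Its jumps have norm at most $r$. Put $Y^*=\sup_{\theta\le1}\|Y_\theta\|$. Lévy's inequality gives $\mathbb P(Y^*>r)\le1/2$. The strong Markov property, applied at the successive times at which $Y$ has moved by more than $r$, gives $\mathbb P(Y^*>2mr)\le2^{-m}$. Hence $\mathbb ES\le\mathbb EY^*\le4r$.

(c) There is $\theta_0>0$ such that $\mathbb E\cos(\theta I(g))\ge1/2$ for all $\theta\in[0,\theta_0]$ and all $g$ in the family. Thus $\int(1-\cos\theta g)\,d\nu\le\log2$. Averaging over $\theta$ gives $\int1\wedge g^2\,d\nu\le C(\theta_0)$.

(d) By scaling, assume $\mathbb E|I(g)|=1$. The proof of (c), with $\theta_0=1/2$, bounds $\|g1_{|g|\le1}\|_2$ and $\nu(|g|>1)$ by universal constants. Then (a) gives $\nu(|g|>r)\le C\,\mathbb P(|I(g)|>r)$ for $r\ge1$. Integrating in $r$ bounds $\|g1_{|g|>1}\|_1$. $\blacksquare$

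## 3. Proof of Theorem 4

**(ii) implies (i).** The part of $M$ coming from $\{|j|>1\}$ is a finite sum of jumps, and the rest is a square-integrable martingale. So $M$ is a semimartingale.

Write $\psi$ as in (2.1). Since $\sum_iV_{\psi_1}(u_i)<\infty$ a.s., the series $\sum_i\varepsilon_i\psi_1(\cdot,u_i)$ converges absolutely in variation norm. Since $I$ is an isometry on $L^2$, it commutes with Bochner integrals. Thus the remaining part of $A_t$ equals $\int_{(0,t]}I(k(s,\cdot))\,\lambda(ds)$, where we take a jointly measurable version of the integrand. Its expected variation is at most $\lambda((0,1])$. So $A$ has a càdlàg version of finite variation. It is adapted because $\psi(t,\cdot)$ vanishes on $\{\tau>t\}$. This proves (i) and the last assertion of the theorem.

**(ii) implies (iii).** By Lemma 5(c), $\psi_11_{V\le1}$ has finite variation in $L^1$ and the conditions on $V$ hold. The type II part, multiplied by $1_{V\le1}$, still has finite variation in $L^2$.

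For the remaining implications, put $t_k=k2^{-n}$, $\tau_n=2^{-n}\lceil2^n\tau\rceil$, and
$$g_{n,k}=\big(\psi(t_k,\cdot)-\psi(t_{k-1},\cdot)\big)1_{\tau\le t_{k-1}},\qquad1\le k\le2^n.$$
Condition (iii) clearly implies the following one.

*(iv) $j\in\mathcal L$, $V<\infty$ a.e., and for some $r>0$,*
$$\nu(V>r)<\infty,\qquad\sup_n\sum_k\|g_{n,k}1_{V\le r}\|_{L^1+L^2}<\infty.$$

It remains to show that (i) implies (iv) and that (iv) implies (ii).

**(i) implies (iv).** We have $X_{t_k}-X_{t_{k-1}}=P_k+Q_k$, where
$$P_k=I(g_{n,k}),\qquad Q_k=I\big(\phi(t_k,\cdot)1_{t_{k-1}<\tau\le t_k}\big).$$
The variable $P_k$ is $\mathcal F_{t_{k-1}}$-measurable. The variable $Q_k$ is $\mathcal F_{t_k}$-measurable, symmetric, and independent of $\mathcal F_{t_{k-1}}$. Let $\xi_k\in\{-1,1\}$ be the sign of $P_k$, with $\xi_k=1$ if $P_k=0$. Then
$$\sum_k\xi_k(X_{t_k}-X_{t_{k-1}})=S_n+R_n,\qquad S_n=\sum_k|P_k|,\quad R_n=\sum_k\xi_kQ_k,$$
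and the left side is bounded in probability.

Given $\mathcal F_{t_{k-1}}$, the variable $\xi_kQ_k$ has the law of $Q_k$. Hence $R_n$ has the symmetric law of
$$\sum_kQ_k=I\big(\phi(\tau_n(\cdot),\cdot)1_{\tau>0}\big).$$
As $S_n\ge0$, we get $\mathbb P(|R_n|>z)\le2\mathbb P(S_n+R_n>z)$ for $z>0$. So $(R_n)$ is bounded in probability, and therefore so is $(S_n)$.

By right-continuity, $\phi(\tau_n(u),u)\to j(u)$. Lemma 6(c) and Fatou's lemma give $j1_{\tau>0}\in\mathcal L$. Also $j1_{\tau=0}=\phi(0,\cdot)\in\mathcal L$.

The sum $\sum_k|g_{n,k}(u)|$ is the variation of $\psi(\cdot,u)$ along the dyadic points of order $n$ in $[\tau(u),1]$. It increases to $V(u)$. Lemma 6(a) therefore yields
$$1-e^{-\nu(V>r)}\le2\sup_n\mathbb P(S_n>r)\longrightarrow0\qquad(r\to\infty).$$
In particular $V<\infty$ a.e. Fix $r$ with $\sup_n\mathbb P(S_n>r)\le1/8$. Then $\nu(V>r)<\infty$. Lemma 6(a) and (b) give $\sum_k\mathbb E|I(g_{n,k}1_{V\le r})|\le4r$, and Lemma 6(d) gives (iv).

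**(iv) implies (ii).** The kernel $\psi1_{V>r}$ is of type I, so it suffices to treat $\chi=\psi1_{V\le r}$. Write
$$g_{n,k}1_{V\le r}=b_{n,k}+e_{n,k},\qquad\sum_k\big(\|b_{n,k}\|_1+\|e_{n,k}\|_2\big)\le C.$$
By a diagonal argument, along a subsequence the sums $\sum_{t_k\le t}e_{n,k}$ converge weakly in $L^2$ for every dyadic $t$. Call the limit $G_0(t)$.

For dyadic $t$ and large $n$,
$$\sum_{t_k\le t}g_{n,k}(u)1_{V(u)\le r}=\chi(t,u)-\chi(t\wedge\tau_n(u),u).$$
This converges boundedly and pointwise to $\chi(t,u)$. So on each set of finite measure, $\sum_{t_k\le t}b_{n,k}$ converges weakly in $L^1$ to $\chi(t,\cdot)-G_0(t)$. Norms are weakly lower semicontinuous. Exhausting $U$ by sets of finite measure, we find that along dyadic partitions $G_0$ has $L^2$-variation at most $C$, and $\chi-G_0$ has $L^1$-variation at most $C$.

For $t<1$, let $G_+(t)$ be the right limit of $G_0$ in $L^2$ along the dyadics. Set $G_+(1)=G_0(1)$ and $G=G_+-G_+(0)$. Then $G$ is right-continuous. Approximate the points of any partition from the right by dyadics. Fatou's lemma and the right-continuity of $\chi$ show that both variation bounds hold with $G$ in place of $G_0$.

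Let $\psi_2$ be the type II kernel representing $G$, given by Lemma 5(a). Monotone convergence along dyadic partitions gives $\int V_{\chi-\psi_2}\,d\nu\le C$. So $\chi-\psi_2$ is of type I. $\blacksquare$

## 4. The multistable Lévy motion

In this section and the next, $u=(x,y)$ and $\nu$ is Lebesgue measure. Put
$$w(y)=y^{-1/d}(1+\log y),\qquad y\ge1.$$
Since $d<2$, we have $w\in L^2(1,\infty)$.

**Lemma 7.** *Let $Z_m(t,a)=\sum_{x_i\le t,\,y_i\le m}\varepsilon_iq(a,y_i)$. Along a deterministic sequence $m\to\infty$, almost surely, $Z_m$ and $\partial_aZ_m$ converge uniformly on $[0,1]\times H$. The limit $Z$ is thus càdlàg in $t$ with values in $C^1(H)$.*

*Proof.* For $y\ge1$ and $l=0,1,2$ we have $|\partial_a^lq(a,y)|\le Cy^{-1/d}(1+\log y)^2$. Also $\|F\|^2_{C^1(H)}\le C\sum_{l\le2}\int_H|F^{(l)}|^2$ for $F\in C^2(H)$. Apply Doob's inequality for each $a$ and $l$. For $m'>m\ge1$ this gives
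$$\mathbb E\sup_t\|Z_{m'}(t,\cdot)-Z_m(t,\cdot)\|_{C^1(H)}^2\le C\int_m^\infty y^{-2/d}(1+\log y)^4\,dy .$$
The right side tends to 0, so a sufficiently sparse sequence works. $\blacksquare$

### 4.1 Dyadic bounds for $J$

Assume that $h$ has finite variation on each $[\delta,1]$. For $n\ge1$ put $F_n(z)=\operatorname{Var}_{T_n}(2^nz)^{-h(\cdot)}$. Then
$$\frac14\sum_{n\ge1}\int_{2^{-n}}^11\wedge F_n(z)\,dz\ \le\ J(\alpha)\ \le\ 1+\sum_{n\ge1}\int_{2^{-n}}^21\wedge F_n(z)\,dz. \tag{4.1}$$
For the lower bound, restrict the integral defining $J$ to the sets $\{x\in T_{n+1},\ 1\le y\le2^n\}$, on which $[x,1/y]\supset T_n$. For the upper bound, cover $[x,1/y]$ by those $T_n$, $n\ge0$, for which $x<2^{-n}$ and $y<2^{n+1}$. In both cases substitute $y=2^nz$.

The functions $a\mapsto(2^nz)^{-a}$ and $a\mapsto2^{-na}$ are monotone, and the ratio of their derivatives is $z^{-a}(1+n^{-1}\log_2z)$. With $H_n$ the convex hull of $h(T_n)$, it follows that
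$$\begin{aligned}F_n(z)&\le2a_n\sup_{a\in H_n}z^{-a}&&(2^{-n}\le z\le2),\\ F_n(z)&\ge\tfrac12a_n\inf_{a\in H_n}z^{-a}&&(2^{-n/2}\le z\le1).\end{aligned} \tag{4.2}$$
In particular $F_n\ge a_n/2$ on $[1/2,1]$ for $n\ge2$. Hence
$$J(\alpha)<\infty\quad\Longrightarrow\quad\sum a_n<\infty. \tag{4.3}$$

### 4.2 Proof of Theorem 1

**(a) is equivalent to (b).** Assume (a). We have $\mathbb E\cos(2L_F(t))=\exp(-t2^{\alpha(t)})$. The left side is càdlàg by dominated convergence, so $\alpha$ is càdlàg on $(0,1]$. Hence the càdlàg version of $L_F$ is indistinguishable from $Z(t,h(t))$ on $(0,1]$.

Let $N$ be the countable set of discontinuities of $h$. Almost surely the $x_i$ are distinct and avoid $N$. By Lemma 7, the jumps of $L_F$ outside $N$ occur exactly at the $x_i$, and
$$\Delta L_F(x_i)=\varepsilon_i\,\kappa(h(x_i))\,y_i^{-h(x_i)}.$$
Each such jump determines $(x_i,y_i,\varepsilon_i)$ through a deterministic measurable map. So the natural filtration of $L_F$ is $\mathbb F$, and Stricker's theorem gives (b). The converse is trivial.

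**Set-up for the remaining implications.** Under either (b) or (c), $h$ is càdlàg on $(0,1]$. Since $x>0$, Theorem 4 applies, with
$$j=q(h(x),y)\in\mathcal L,\qquad\psi(t,x,y)=\big(q(h(t),y)-q(h(x),y)\big)1_{x\le t}.$$
We have $\partial_aq=q\cdot(\kappa'/\kappa-\log y)$. So there is $y_0\ge2$ such that, uniformly in $a,a'\in H$ and $y\ge y_0$,
$$|q(a,y)-q(a',y)|\asymp|y^{-a}-y^{-a'}|. \tag{4.4}$$
Stop the kernel at time $1/y$:
$$\psi^\flat(t,x,y)=\psi(t\wedge y^{-1},x,y),\qquad\psi^\sharp=\psi-\psi^\flat .$$
Suppose $h$ has finite variation on each $[\delta,1]$. Then $V_{\psi^\flat}$ is finite everywhere. By (4.4) and $\nu(y<y_0)<\infty$,
$$J(\alpha)<\infty\quad\Longleftrightarrow\quad\psi^\flat\text{ is of type I}. \tag{4.5}$$

**(b) implies (c).** By Theorem 4, $\psi$ has a representation (2.1). Since $V_\psi<\infty$ a.e., (4.4) shows that $h$, and hence $\alpha$, has finite variation on each $[\delta,1]$. Moreover,
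$$V_{\psi^\flat}(u)\le V_{\psi_1}(u)+\int1_{x<s\le1/y}\,|k(s,u)|\,\lambda(ds).$$
For each $s$, the rectangle $\{x<s,\ y\le1/s\}$ has measure 1. By the Cauchy–Schwarz inequality, the last term has $\nu$-integral at most $\lambda((0,1])$. So $\psi^\flat$ is of type I, and (4.5) gives $J(\alpha)<\infty$.

**(c) implies (b).** By (4.5) and Theorem 4, it suffices to show that $\psi^\sharp$ is of type II.

Let $n\ge1$ and let $s<t$ lie in $T_n$. The increment $\psi^\sharp(t,u)-\psi^\sharp(s,u)$ vanishes unless $x\le2^{-n}$ and $y\ge2^n$. When it is nonzero, it equals $q(h(t),y)-q(h(v),y)$ with $v=\max(s,x,1/y)\in[s,t]$. For $y\ge2^n$,
$$|\partial_aq(a,y)|\le C\,w(2^{-n}y)\,|\partial_a2^{-na}|.$$
Therefore
$$|\psi^\sharp(t,u)-\psi^\sharp(s,u)|\le C\,1_{x\le2^{-n},\,y\ge2^n}\,w(2^{-n}y)\operatorname{Var}_{[s,t]}2^{-nh}.$$
The function $1_{x\le2^{-n},\,y\ge2^n}\,w(2^{-n}y)$ has $L^2(\nu)$-norm $\|w\|_{L^2(1,\infty)}$ for every $n$. So the $L^2$-variation of $\psi^\sharp$ on $T_n$ is at most $Ca_n$. On $T_0$, the bound $|\partial_aq|\le Cw(y)$ for $y\ge1$ similarly gives at most $C\operatorname{Var}_{T_0}h$.

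By (4.3), the $L^2$-variation on $[\delta,1]$ is bounded uniformly in $\delta$. Since $\psi^\sharp(\delta,u)\to0$ as $\delta\downarrow0$, Fatou's lemma extends the bound to $[0,1]$. This proves (b).

**The decomposition.** By Theorem 4, $L_F=L_I+A$, where $A$ is càdlàg, has finite variation, and $A_0=0$. Let $A^m_t=\sum_{y_i\le m}\varepsilon_i\psi(t,u_i)$, and define $D^m$ from $Z_m$ as in (1.1). The chain rule for functions of finite variation gives
$$A^m_t-A^m_\delta=\int_{(\delta,t]}D^m_s\,dh(s),\qquad0<\delta\le t.$$
By Lemma 7 we may pass to the limit for fixed $\delta$ and $t$. By right-continuity, the resulting identity for $A$ and $D$ holds a.s. for all $\delta$ and $t$. Hence $\int_{(0,1]}|D_s|\,|dh|(s)\le\operatorname{Var}_{[0,1]}A<\infty$. Letting $\delta\downarrow0$ gives (1.1). $\blacksquare$

### 4.3 Proof of Corollary 2

1. We have $J(\alpha)\le\operatorname{Var}_{[0,1]}h\cdot\int_1^\infty y^{-1-1/d}\log y\,dy<\infty$.

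2. Necessity is (4.3). If $h\le\beta<1$ near 0, then (4.2) gives $F_n(z)\le Ca_nz^{-\beta}$ for large $n$, and (4.1) gives sufficiency. For continuous $\alpha$,
$$a_n=n\log2\int_{T_n}2^{-nh}\,|dh|\asymp\int_{T_n}t^{h(t)}\log(1/t)\,|d\alpha|(t).$$

3. Here $|a-1/\alpha_0|\le C/n$ on $H_n$. So $z^{-a}\asymp z^{-1/\alpha_0}$ uniformly for $a\in H_n$ and $2^{-n}\le z\le2$. This gives the estimate for $a_n$. The ranges $z<2^{-n/2}$ contribute a summable amount to (4.1). Hence, by (4.2), $J(\alpha)<\infty$ if and only if
$$\sum_n\int_0^11\wedge\big(a_nz^{-1/\alpha_0}\big)\,dz<\infty .$$
For $0<a_n\le1$ the integral equals $a_n^{\alpha_0}+a_n\int_{a_n^{\alpha_0}}^1z^{-1/\alpha_0}dz$. In the three cases this is comparable to $a_n$, to $a_n\log(e+1/a_n)$ and to $a_n^{\alpha_0}$, respectively. $\blacksquare$

## 5. Bounded kernels: proof of Theorem 3

**Reduction.** Apply Theorem 4 to $\phi=q(h(t),y)f(t,x)$. As $f$ is bounded, $j$ and all $\phi(t,\cdot)$ lie in $\mathcal L$. Both $q(h(\cdot),y)$ and its reciprocal have finite variation. So $V_\psi<\infty$ a.e. if and only if $f(\cdot,x)$ has finite variation for a.e. $x$. Assume this from now on.

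The product rule gives
$$\psi(ds,x,y)=\kappa(h(s))\,y^{-h(s)}\mu_x(ds)+1_{x<s}\,f(s-,x)\,d_sq(h(s),y). \tag{5.1}$$
The last term is admissible. Indeed, it is of type I on the set $\{y<1\}$, which has finite measure. On $\{y\ge1\}$ it is dominated by $Cw(y)|dh|(s)$, so it is of type II there. By Lemma 5(b), $X^f$ is an $\mathbb F$-semimartingale if and only if the kernel
$$\chi(t,x,y)=\int_{(0,t]}y^{-h(s)}\mu_x(ds)$$
is admissible.

Note that $\{V_\chi>1\}=\{y<\rho(x)\}$, a set of measure $\int\rho$. Also $\rho(x)=0$ exactly when $\mu_x=0$, and otherwise
$$\int\rho(x)^{-h(s)}|\mu_x|(ds)=1. \tag{5.2}$$

**Necessity of (1.2).** Suppose $\chi(ds,u)=\chi_1(ds,u)+k(s,u)\lambda(ds)$ as in (2.1). Lemma 5(c) gives $\int\rho<\infty$. For $b\in\mathcal B$ and each $s$, the set $\{\rho(x)\le y<\rho(x)+b(s,x)\}$ lies in $\{V_\chi\le1\}$ and has measure at most 1. By the Cauchy–Schwarz inequality and Lemma 5(c),
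$$\Sigma\le\int_{V_\chi\le1}V_{\chi_1}\,d\nu+\lambda((0,1])<\infty .$$

**Sufficiency of (1.2).** We show that $\chi1_{V_\chi\le1}$ has finite variation in $L^1+L^2$. Then $\chi(t,\cdot)\in\mathcal L$, and Theorem 4 applied to $\chi$ shows that $\chi$ is admissible.

Let $E=(t',t]$ be an interval of a partition. The increment of $\chi1_{V_\chi\le1}$ over $E$ is dominated by
$$F(x,y)=1_{y\ge\rho(x)}\int_Ey^{-h(s)}|\mu_x|(ds)\le1.$$
We may assume that $F$ is not a.e. zero. On $y\ge\rho(x)$, the function $F(x,\cdot)$ is either zero, or positive, continuous and strictly decreasing. It satisfies
$$F(x,zy)\le z^{-1/d}F(x,y)\qquad(z\ge1,\ y\ge\rho(x)). \tag{5.3}$$
Hence $\nu(F>\theta)\le\theta^{-d}\int\rho<\infty$ for $\theta>0$. The function $\theta\mapsto\nu(F>\theta)$ is continuous, vanishes at 1, and tends to $\infty$ as $\theta\downarrow0$. Choose $\theta$ with $\nu(F>\theta)=1$. Then
$$\{F>\theta\}=\{\rho(x)\le y<\rho(x)+b_E(x)\},\qquad\int_0^1b_E=1 .$$
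Applying (5.3) from the point $\rho(x)+b_E(x)$, we get
$$\|F1_{F\le\theta}\|_2^2\le\frac{\theta^2}{2/d-1}\Big(1+\int\rho\Big).$$
Since $\theta\le\int_{F>\theta}F\,d\nu$, it follows that $\|F\|_{L^1+L^2}\le C\int_{F>\theta}F\,d\nu$, with $C$ independent of $E$. Set $b(s,x)=b_E(x)$ for $s\in E$, taking $b_E=0$ when $F$ vanishes, and sum over the partition. The total is at most $C\Sigma$.

**Part 1.** If $d<1$, then $\int_\rho^\infty y^{-h}dy=\rho^{1-h}/(h-1)$. So (5.2) gives $\Sigma\le(1/d-1)^{-1}\int\rho$. The last claim follows from $\rho(x)\le1\vee\|\mu_x\|^d$.

**Part 2.** Let $c>1$ and put
$$\Sigma'=\sup_{b\in\mathcal B}\iint b(s,x)^{1-h(s)}\,|\mu_x|(ds)\,dx .$$
We have
$$b^{1-h}-\rho^{1-h}\le(1-h)\int_\rho^{\rho+b}y^{-h}dy\le b^{1-h}.$$
By (5.2), if $\int\rho<\infty$ then $\Sigma$ and $\Sigma'$ are finite together.

Also, $\Sigma'<\infty$ forces $\int\rho<\infty$. To see this, let $\rho_n=\rho\wedge n$ and suppose $m_n:=\int\rho_n\ge1$. By (5.2), $\int\rho_n^{1-h}\,d|\mu_x|\ge\rho_n$. Taking $b=\rho_n/m_n$ gives $\Sigma'\ge m_n^{1/d}$, so $(m_n)$ is bounded. Thus (1.2) is equivalent to $\Sigma'<\infty$.

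Whenever $\mu_x=g(\cdot,x)\lambda$ for a.e. $x$, the quantity $\Sigma'$ equals the integral in (1.3). One inequality is Hölder's. For the other, let $g_n=|g|\wedge n$, take
$$b(s,x)=g_n(s,x)^{\alpha(s)}\big/\|g_n(s,\cdot)\|_{\alpha(s)}^{\alpha(s)}\qquad(0/0=0),$$
and use monotone convergence.

It remains to show that $\Sigma'<\infty$ forces such a representation. Taking $b=1$ shows that $m(ds,dx)=|\mu_x|(ds)\,dx$ is a finite measure. Let $\lambda$ be its $s$-marginal, and let $N$ be a $\lambda\otimes dx$-null Borel set. After removing a $\lambda$-null set of values of $s$, which does not change $m(N)$, all $s$-sections of $N$ are Lebesgue-null. Then $n1_N\in\mathcal B$, so $n^{1-1/c}m(N)\le\Sigma'$ for all $n$. Hence $m(N)=0$. The Radon–Nikodym theorem applied to $\mu_x(ds)\,dx$ now provides $g$.

**Part 3.** Here $\psi(\cdot,u)$ is continuous. By (5.1), $V_\psi\le C(\|\mu_x\|y^{-1/d}+w(y))$ for $y\ge1$. Since $\int_0^\infty1\wedge(r^2y^{-2/d})\,dy=Cr^d$, we have $V_\psi\in\mathcal L$. So $\sum_iV_\psi(u_i)^2<\infty$ a.s. For $A_t=I(\psi(t,\cdot))$ and $t_k=k2^{-n}$, dominated convergence gives
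$$\mathbb E\Big[\sum_k(A_{t_k}-A_{t_{k-1}})^2\,\Big|\,(u_i)\Big]=\sum_i\sum_k\big(\psi(t_k,u_i)-\psi(t_{k-1},u_i)\big)^2\longrightarrow0 .$$
So the dyadic sums of squared increments of $A$ tend to 0 in probability.

Suppose $X^f$ is a semimartingale in some filtration. By Stricker's theorem it is one in its natural filtration $\mathbb G\subset\mathbb F$. Since $j\in\mathcal L$, the process $M_t=I(j1_{x\le t})$ is an $\mathbb F$-semimartingale. Thus $A=X^f-M$ is càdlàg. It is in fact continuous, because a jump would keep the sums of squares away from 0. So $M$ and $X^f$ have the same jumps.

By Doob's inequality, $M$ is the uniform limit in probability, as $\delta\downarrow0$, of its finite subsums over $\{|j(u_i)|>\delta\}$. These subsums are the sums of its jumps larger than $\delta$ in modulus. Hence $M$ is $\mathbb G$-adapted, and so it is a $\mathbb G$-semimartingale. Then $A$ is a continuous $\mathbb G$-semimartingale with zero quadratic variation, so it has finite variation. Therefore $X^f=M+A$ is an $\mathbb F$-semimartingale. $\blacksquare$

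**Example 8.** Let $c>1$, let $\alpha$ be continuous and of finite variation, and let $f(t,x)=(t-x)_+^\beta$ with $0<\beta<1$. By parts 2 and 3, $X^f$ is a semimartingale in some filtration if and only if
$$\int_0^1\frac{s^{h(s)+\beta-1}}{\big(1-(1-\beta)\alpha(s)\big)_+^{\,h(s)}}\,ds<\infty\qquad(1/0=\infty).$$

For $\alpha\equiv3/2$ and $\beta=1/4$ the integral is infinite. This agrees with the result of [7] for constant $\alpha$ in the driving filtration. Yet $|f|\le1$ and $\operatorname{Var}f(\cdot,x)\le1$. The increments of $X^f$ are symmetric $3/2$-stable with scale at most $C|t-s|^{11/12}$, so
$$\mathbb E|X^f(t)-X^f(s)|^{6/5}\le C|t-s|^{11/10}.$$
By Kolmogorov's criterion, $X^f$ has a continuous adapted version.

All hypotheses of [1, Theorem 6] therefore hold, and its conclusion fails. The proof in [1] applies the von Bahr–Esseen inequality as though the predictable integrand were independent of the signs $\varepsilon_i$. The results of [1] on $L_F$ have a separate proof and are not affected.

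## 6. Mixed moving averages

Let $U=\mathbb R\times W$, $\nu=dx\otimes\pi(de)$ and $\tau(x,e)=(x\vee0)\wedge1$. Consider
$$\phi(t,x,e)=\gamma(t-x,e)-\gamma_0(-x,e),$$
where $\gamma$ and $\gamma_0$ are measurable and vanish for negative first argument. Assume that $\phi(t,\cdot)\in\mathcal L$, and that $\gamma(\cdot,e)$ is locally absolutely continuous on $[0,\infty)$. Let $\dot\gamma$ be its derivative, extended by 0. The mark $e$ includes the jump size of the driving noise.

**Corollary 9.** *The process $X_t=I(\phi(t,\cdot))$ is an $\mathbb F$-semimartingale if and only if $\int1\wedge\gamma(0,e)^2\,\pi(de)<\infty$ and*
$$\int_W\int_{\mathbb R}\Big(1\wedge\int_v^{v+1}|\dot\gamma(s,e)|\wedge\dot\gamma(s,e)^2\,ds\Big)\,dv\,\pi(de)<\infty. \tag{6.1}$$

Without the truncation "$1\wedge$", (6.1) is the sufficient condition of [5, 6], which is shown there to be necessary under a tail assumption.

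*Proof.* The first condition says that $j\in\mathcal L$. We have $\psi(ds,u)=\dot\gamma(s-x,e)\,ds$. Put $\Phi(z)=|z|\wedge z^2$ and $Q(x,e)=\int_0^1\Phi(\dot\gamma(s-x,e))\,ds$. Then (6.1) says that $\int1\wedge Q\,d\nu<\infty$.

Assume this. On $\{Q>1\}$, which has finite measure, $\psi$ is of type I. On $\{Q\le1\}$, the part of the density where $|\dot\gamma|>1$ lies in $L^1(ds\otimes\nu)$, and the rest lies in $L^2(ds\otimes\nu)$. These two parts give kernels of types I and II, so $\psi$ is admissible.

Conversely, let $\psi$ satisfy (2.1), and take the absolutely continuous parts in $s$ of both sides. By Lemma 5(c) and Fubini's theorem, there is $s_0\in(0,1)$ with $\dot\gamma(s_0-x,e)1_{V\le1}\in L^1+L^2$. Equivalently,
$$\int_{V\le1}\Phi(\dot\gamma(s_0-x,e))\,d\nu<\infty. \tag{6.2}$$
Let $B=\{(x,e):V(x+l,e)\le1/2\text{ for }l=-1,0,1\}$. Its complement has finite measure, by translation invariance and Lemma 5(c) applied to $2\psi$. If $(x,e)\in B$ and $|x'-x|\le1$, then $V(x',e)\le1$. For each $s$, substitute $x'=x+s_0-s$. This bounds $\int_BQ\,d\nu$ by the integral in (6.2), and (6.1) follows. $\blacksquare$
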